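\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmP}{Theorem 1$'$}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Random polynomials in $L_1$]{A short proof of Grigoriev's estimate
for random combinations of functions from $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Grigoriev's lower estimate for the
integral-uniform norm of a random polynomial in an $L_1$-normalized system.
One perturbation of the coefficients replaces the normal approximation.
With one more classical inequality, the same argument extends the admissible
exponents from $p<1/12$ to the conjectured range $p<1/2$.
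\end{abstract}

\maketitle

\section{Introduction}

Let $f_1,\dots,f_n$ be integrable functions on a probability space $(X,\mu)$,
and write
\[
F_a(x):=\sum_{i=1}^n a_if_i(x),\qquad a=(a_1,\dots,a_n).
\]
Our subject is the size of the random polynomial $F_\xi$, where
$\xi=(\xi_1,\dots,\xi_n)$ has independent coordinates. Scalars are real;
the complex case is treated in Remark~\ref{complex}.

For the trigonometric system with random signs, Salem and Zygmund \cite{sz}
showed that $\E\|F_\xi\|_\infty$ has order $\sqrt{n\log n}$. Kashin and Tzafriri
\cite{kt} extended the lower estimate to orthonormal systems bounded in $L_3$.
They also introduced the \emph{integral-uniform norms}
\[
\|f\|_{m,\infty}:=\int_{X^m}\max_{1\le j\le m}|f(x_j)|\,
d\mu(x_1)\cdots d\mu(x_m),
\]
which lie between $\|f\|_1$ and $\|f\|_\infty$. Grigoriev estimated these norms
of $F_\xi$ in \cite{g1}, and in \cite{g2} he removed all integrability
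assumptions beyond $L_1$. His hypotheses are:
\begin{itemize}
\item[\bf(c)] the $\xi_i$ are independent, $\E\xi_i=0$, $\E|\xi_i|^2=1$ and
$\E|\xi_i|^3\le M^3$;
\item[\bf(d)] $\|f_i\|_1=1$ for all $i$, and $\|F_\theta\|_1\le Mn^{1/2+p}$ for
all $\theta\in\{-1,1\}^n$.
\end{itemize}

\begin{thmA}[{\cite[Theorem 1]{g2}}]
Assume {\bf(c)} and {\bf(d)} with $0\le p<1/12$. There are $q=q(p)>0$ and
$C_j=C_j(p,M)>0$ such that, for $1\le m\le n$,
\begin{gather}
\Pb\Big\{\|F_\xi\|_{m,\infty}\le C_1\sqrt{n(1+\log m)}\Big\}\le C_2m^{-q},
\label{prob}\\
\E\|F_\xi\|_{m,\infty}\ge C_3\sqrt{n(1+\log m)}.\label{mean}
\end{gather}
\end{thmA}

The only earlier proof known to us is the original one. It selects subsums
depending on the point, splits $X$ into level sets of a square function,
and applies a two-dimensional central limit theorem with an error term,
together with estimates for correlated Gaussian tails. None of this is
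needed here. Using only the inequalities of Khinchin, Markov and
Cauchy--Schwarz, we prove the following.

\begin{thm}\label{main}
Theorem A holds for all $0\le p<1/4$, with $q=(1-4p)/24$.
\end{thm}

The idea is to choose a point $y$ and push about $\sqrt{n\log m}$ randomly
selected coefficients $\xi_i$ in the direction of the sign of $f_i(y)$.
If $F_\xi$ was small, the new polynomial is large at $y$, and by {\bf(d)} it is
large only on a small set. So the new coefficients nearly determine $y$.
But the push changes their distribution too little for this to happen often.

This scheme is modelled on the proof of the dual Sudakov inequality by
Gaussian shifts (see \cite[Section 3.3]{lt}). In place of a shift we use a
coupling that Bates and Chatterjee \cite[Section 2]{bc}, building on \cite{ch},
applied to fluctuations in random growth models. We also change the density of
$\mu$, as is done in an $L_2$ form in \cite{g1}.

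Section~\ref{aux} contains two short lemmas, and Section~\ref{pf} proves
Theorem~\ref{main}. Section~\ref{app}, which is not needed for that proof,
reaches all $p<1/2$ and so confirms a conjecture from \cite{g2}.

\section{Auxiliary Results}\label{aux}

From now on {\bf(c)} holds and $\|f_i\|_1=1$. Put
\[
\delta:=\frac1n\max_{\theta\in\{-1,1\}^n}\|F_\theta\|_1,\qquad
S:=\Big(\sum_{i=1}^n|f_i|^2\Big)^{1/2}.
\]
Khinchin's inequality states that
$(\sum|b_i|^2)^{1/2}\le\sqrt3\,\E|\sum r_ib_i|$ for independent symmetric
signs $r_i$. Convexity and this inequality give, respectively,
\begin{equation}\label{delta}
\|F_a\|_1\le\delta n\max_i|a_i|\quad(a\in\R^n),\qquad
\|S\|_1\le\sqrt3\,\delta n.
\end{equation}

\medskip
{\bf Integral-Uniform Norm.}
We need one property of this norm. It is a form of \cite[Theorem 3]{g1},
and we prove it directly.

\begin{lem}\label{norm}
If $f\in L_1$ and $A\subset X$ is measurable, then
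\[
\int_A|f|\,d\mu\le\Big(\mu(A)+\frac1m\Big)\|f\|_{m,\infty}.
\]
\end{lem}

\begin{proof}
Let $u=\mu(A)>0$. Bound $\max_j|f(x_j)|$ from below by the value at the first
$x_j$ that lies in $A$, if there is one. This gives
\[
\|f\|_{m,\infty}\ge\sum_{j=1}^m(1-u)^{j-1}\int_A|f|\,d\mu
=\frac{1-(1-u)^m}{u}\int_A|f|\,d\mu.
\]
Now use $(1-u)^m\le(1+mu)^{-1}$.
\end{proof}

{\bf Perturbation of the Coefficients.}
Let $\xi'$ be an independent copy of $\xi$, and put
$\alpha_i:=\frac12\E|\xi_i'-\xi_i|$ and $\alpha:=1/(2M^3)$. We have
$\E|\xi_i|\le\E|\xi_i'-\xi_i|\le2$ and
$1=(\E|\xi_i|^2)^2\le\E|\xi_i|\,\E|\xi_i|^3$. Hence
\[
\alpha\le\alpha_i\le1.
\]
Fix $0<\lambda\le1$. Let $\beta_1,\dots,\beta_n$ be $\{0,1\}$-valued variables
with mean $\lambda$, independent of each other and of $(\xi,\xi')$.
For $s\in\{-1,1\}^n$ define the random vector $D^s$ by
\begin{equation}\label{defD}
D_i^s:=\beta_i\,(\xi_i'-\xi_i)\,\mathbf 1\{s_i(\xi_i'-\xi_i)>0\}.
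\end{equation}
Thus adding $D^s$ replaces $\xi_i$, with probability $\lambda$, by the larger
of $\xi_i,\xi_i'$ if $s_i=1$ and by the smaller if $s_i=-1$.
Write $D^s=d^s+Z^s$, where $d^s:=\E D^s$. The $Z_i^s$ are independent and
centered, and the symmetry of $\xi_i'-\xi_i$ gives
\begin{equation}\label{moments}
d_i^s=\lambda\alpha_is_i,\qquad \E|Z_i^s|^2\le\lambda,\qquad
\E|Z_i^s|\le2\lambda.
\end{equation}
The next lemma is a second moment version of \cite[Lemmas 2.3 and 2.4]{bc}.

\begin{lem}\label{change}
For every $s$ and every Borel set $H\subset\R^n$,
\[
\Pb\{\xi+D^s\in H\}\le e^{\lambda^2n/2}\,\Pb\{\xi\in H\}^{1/2}.
\]
\end{lem}

\begin{proof}
A variable that always equals $\xi_i$ or $\xi_i'$ falls in a Borel set $U$ with
probability at most $2\Pb\{\xi_i\in U\}$. So, given $\beta_i=1$, the variable
$\xi_i+D_i^s$ has a density $0\le g_i\le2$ with respect to the law of $\xi_i$.
Its unconditional density is $1+\lambda(g_i-1)$. Since $\E g_i(\xi_i)=1$ and
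$|g_i-1|\le1$, this density has second moment at most $1+\lambda^2$.
By independence, the density of $\xi+D^s$ with respect to the law of $\xi$ has
second moment at most $(1+\lambda^2)^n\le e^{\lambda^2n}$.
Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Define a weight, a probability measure and a level by
\[
w:=\frac1n\sum_{i=1}^n|f_i|,\qquad d\nu:=w\,d\mu,\qquad
t:=\frac{\alpha\lambda n}6.
\]
The random part $Z^s$ of the perturbation matters only on the events
\[
W(s,x):=\big\{|F_\xi(x)|\le tw(x)<|F_{Z^s}(x)|\big\}.
\]
Put $\eta:=\int_X\max_s\Pb(W(s,x))\,d\nu(x)$. We derive Theorem~\ref{main}
from the following inequality.

\begin{thmP}
For every $m\ge1$ and $0<\lambda\le1$,
\[
\Pb\Big\{\|F_\xi\|_{m,\infty}\le\frac t4\Big\}
\le6e^{\lambda^2n/2}\varepsilon,\qquad\text{where}\quad
\varepsilon:=\Big(\frac1m+\frac{6\delta}\alpha+\eta\Big)^{1/3}.
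\]
\end{thmP}

\begin{proof}[Deduction of Theorem \ref{main}]
By \eqref{moments}, $\E|F_{Z^s}(x)|\le\sqrt\lambda\,S(x)$. Markov's inequality
and \eqref{delta} then give
\[
\eta\le\frac{\sqrt\lambda\,\|S\|_1}{t}
\le\frac{6\sqrt3\,\delta}{\alpha\sqrt\lambda}.
\]
Let $q=(1-4p)/24$ and choose $\lambda$ by $\lambda^2n=2q(1+\log m)$. Then
$\sqrt{2q/n}\le\lambda\le1$, because $m\le n$. Since $\delta\le Mn^{p-1/2}$,
we get
\[
\varepsilon^3\le m^{-1}+Cn^{p-1/4}\le(1+C)m^{-6q},\qquad C=C(p,M).
\]
Also $e^{\lambda^2n/2}=(em)^q$. So Theorem 1$'$ gives \eqref{prob} with
$C_1=\alpha\sqrt{2q}/24$.

If $C_2m^{-q}\le1/2$, then \eqref{mean} follows from \eqref{prob}. The remaining
$m$ are bounded in terms of $p$ and $M$, and for them it suffices to show
$\E\|F_\xi\|_1\ge\alpha\sqrt{n/3}$. As the $\xi_i'-\xi_i$ are symmetric,
Khinchin's inequality yields
\[
2\E|F_\xi(x)|\ge\E|F_{\xi'-\xi}(x)|
\ge\frac1{\sqrt3}\,\E\Big(\sum_i|\xi_i'-\xi_i|^2|f_i(x)|^2\Big)^{1/2}
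\ge\frac{2\alpha}{\sqrt{3n}}\sum_i|f_i(x)|,
\]
and we integrate over $X$.
\end{proof}

\begin{proof}[Proof of Theorem 1\/$'$]
We may assume $\varepsilon\le1$. Let $B$ be the event
$\{\|F_\xi\|_{m,\infty}\le t/4\}$ and let $Y:=\{w\ge1/2\}$. Then
$\nu(Y)\ge1/2$, and $\mu\le2\nu$ on subsets of $Y$. For $a\in\R^n$ put
\[
A_k(a):=\{x\in Y:\ |F_a(x)|>k\,tw(x)\},\qquad k=1,3.
\]

\smallskip\noindent
{\bf Step 1.} \emph{On $B$ the set $A_1(\xi)$ is small.}
For $A=A_1(\xi)$, Lemma~\ref{norm} shows that on $B$
\[
t\,\nu(A)\le\int_A|F_\xi|\,d\mu\le\Big(2\nu(A)+\frac1m\Big)\frac t4.
\]
Therefore
\begin{equation}\label{step1}
\nu(A_1(\xi))\le1/m\quad\text{on }B.
\end{equation}

\smallskip\noindent
{\bf Step 2.} \emph{The perturbation creates few large values.}
Fix $s$. We have $F_{\xi+D^s}=F_\xi+F_{d^s}+F_{Z^s}$. So if
$x\in A_3(\xi+D^s)$, then $x\in A_1(\xi)$, or $|F_{d^s}(x)|>tw(x)$, or
$W(s,x)$ occurs. By \eqref{delta} and \eqref{moments},
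\[
\nu\{|F_{d^s}|>tw\}\le\frac{\|F_{d^s}\|_1}t\le\frac{\lambda\delta n}t
=\frac{6\delta}\alpha.
\]
With \eqref{step1} and Fubini's theorem, this gives
$\E\big[\mathbf 1_B\,\nu(A_3(\xi+D^s))\big]\le\varepsilon^3$.
By Markov's inequality,
\begin{equation}\label{step2}
\Pb\big(B\cap\{\nu(A_3(\xi+D^s))>\varepsilon^2\}\big)\le\varepsilon.
\end{equation}

\smallskip\noindent
{\bf Step 3.} \emph{It creates a large value at a prescribed point.}
Fix $y\in Y$ and choose $s$ with $s_if_i(y)=|f_i(y)|$ for all $i$. Then
\[
F_{d^s}(y)=\lambda\sum_i\alpha_i|f_i(y)|\ge6tw(y).
\]
If $y\notin A_1(\xi)$ and $W(s,y)$ does not occur, then $|F_\xi(y)|$ and
$|F_{Z^s}(y)|$ are both at most $tw(y)$, and so $y\in A_3(\xi+D^s)$. Put
\[
H_y:=\{a\in\R^n:\ y\in A_3(a),\ \nu(A_3(a))\le\varepsilon^2\}.
\]
Taking \eqref{step2} into account, we obtain
\[
\Pb(B)\le\Pb\big(B\cap\{y\in A_1(\xi)\}\big)+\Pb(W(s,y))+\varepsilon
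+\Pb\{\xi+D^s\in H_y\}.
\]
Hence, by Lemma~\ref{change},
\begin{equation}\label{step3}
\begin{split}
\Pb(B)\le{}&\Pb\big(B\cap\{y\in A_1(\xi)\}\big)+\max_s\Pb(W(s,y))\\
&+\varepsilon+e^{\lambda^2n/2}\,\Pb\{\xi\in H_y\}^{1/2}.
\end{split}
\end{equation}

\smallskip\noindent
{\bf Step 4.} \emph{Averaging over the point.}
By the definition of $H_y$, every $a\in\R^n$ satisfies
$\nu\{y\in Y:a\in H_y\}\le\varepsilon^2$. Thus
\[
\int_Y\Pb\{\xi\in H_y\}^{1/2}\,d\nu(y)
\le\Big(\int_Y\Pb\{\xi\in H_y\}\,d\nu(y)\Big)^{1/2}\le\varepsilon.
\]
Integrate \eqref{step3} over $Y$ with respect to $\nu$, using \eqref{step1}
for the first term:
\[
\frac12\Pb(B)\le\frac1m+\eta+\varepsilon+e^{\lambda^2n/2}\varepsilon
\le3e^{\lambda^2n/2}\varepsilon.\qedhere
\]
\end{proof}

\begin{rem}\label{complex}
For complex $f_i$ and $\xi_i$, choose $\ell_i\in\{\mathrm{Re},\mathrm{Im}\}$ with
$\E|\ell_i(\xi_i'-\xi_i)|\ge\alpha_i$, and use the condition
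$s_i\ell_i(\xi_i'-\xi_i)>0$ in \eqref{defD}. Lemma~\ref{change} and the bounds
on $Z^s$ are unchanged. Now $d_i^s=\lambda z_is_i$ with fixed complex $z_i$
satisfying $\alpha/2\le|z_i|\le1$, so $\|F_{d^s}\|_1\le2\lambda\delta n$.
In Step 3, let $s$ consist of the signs of the real parts, or of the imaginary
parts, of the numbers $z_if_i(y)$. One of these two choices gives
$|F_{d^s}(y)|\ge\alpha\lambda nw(y)/4$. The proof then goes through with
$t=\alpha\lambda n/24$ and with $48\delta/\alpha$ in place of $6\delta/\alpha$.
\end{rem}

\begin{rem}
The third moments were used only to bound $\E|\xi_i|$ from below. They may be
replaced in {\bf(c)} by the weaker condition $\E|\xi_i|\ge M^{-3}$.
\end{rem}

\section{Applications and open problems}\label{app}

{\bf The Full Range of $p$.}
The restriction $p<1/4$ came only from the crude bound on $\eta$. A better
bound gives an estimate for every normalized system.

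\begin{thm}\label{general}
Assume {\bf(c)} and $\|f_i\|_1=1$. Let $m\ge1$ and $N:=\min(m,1/\delta)$. Then
\[
\Pb\Big\{\|F_\xi\|_{m,\infty}\le c\sqrt{n(1+\log N)}\Big\}\le CN^{-1/48},
\]
where $c,C>0$ depend only on $M$.
\end{thm}

We use Esseen's inequality for the concentration function (\cite{es}; see also
\cite[Chapter III, \S2]{pe}). It states that for independent real variables
$X_i$, with independent copies $X_i'$,
\begin{equation}\label{esseen}
\Pb\Big\{\Big|\sum_iX_i\Big|\le1\Big\}
\le K\Big(\sum_i\E\min(1,|X_i'-X_i|^2)\Big)^{-1/2},
\end{equation}
where $K$ is an absolute constant. Passing to real or imaginary parts extends
it to complex variables, with $\sqrt2K$ in place of $K$.

\begin{proof}[Proof of Theorem \ref{general}]
Fix $s$ and a point $x$ with $w(x)>0$. Put
\[
b_i:=\frac{f_i(x)}{tw(x)},\qquad V:=\Big(\sum_i\min(1,|b_i|^2)\Big)^{1/2}.
\]
We estimate $\Pb(W(s,x))$ in two ways.

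First, let $u=|\xi_i'-\xi_i|$. Since $u=\min(1,u)\max(1,u)$ and
$\E\max(1,u^2)\le3$, the Cauchy--Schwarz inequality gives
$\E\min(1,u^2)\ge(\E u)^2/3\ge\alpha^2$. Hence
$\E\min(1,|b_i|^2u^2)\ge\alpha^2\min(1,|b_i|^2)$, and \eqref{esseen} with
$X_i=b_i\xi_i$ yields
\[
\Pb(W(s,x))\le\frac K{\alpha V}.
\]

Second, the set $I=\{i:|b_i|>1\}$ has at most $V^2$ elements, so
\eqref{moments} gives
\begin{align*}
\Pb(W(s,x))\le\E\Big|\sum_ib_iZ_i^s\Big|
&\le2\lambda\sum_{i\in I}|b_i|
+\Big(\lambda\sum_{i\notin I}|b_i|^2\Big)^{1/2}\\
&\le V\Big(\frac{2\lambda S(x)}{tw(x)}+\sqrt\lambda\Big).
\end{align*}

Multiplying the two estimates eliminates $V$. Integrating with respect to
$\nu$ and using \eqref{delta}, we get
\[
\eta^2\le\frac K\alpha\Big(\frac{12\sqrt3\,\delta}\alpha+\sqrt\lambda\Big).
\]
Since $S\ge\sqrt n\,w$, \eqref{delta} shows that $(3n)^{-1/2}\le\delta\le1$,
and so $1\le N\le\sqrt{3n}$. Choose $\lambda$ by $\lambda^2n=(1+\log N)/24$.
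Then $\lambda^2\le1/N$, whence $\varepsilon^3\le C(M)N^{-1/8}$. As
$e^{\lambda^2n/2}=(eN)^{1/48}$, Theorem 1$'$ completes the proof.
\end{proof}

The following statement was conjectured in \cite[Section 4]{g2}.

\begin{cor}
Theorem A holds for all $0\le p<1/2$, with $q=(1-2p)/96$. In particular,
in this range
\[
\Pb\Big\{\|F_\xi\|_\infty\le C_1\sqrt{n(1+\log n)}\Big\}\le C_2n^{-q}.
\]
\end{cor}

\begin{proof}
Condition {\bf(c)} forces $M\ge1$. For $m\le n$, condition {\bf(d)} therefore
gives $N\ge\max(1,m^{1/2-p}/M)$, and Theorem~\ref{general} implies \eqref{prob}.
Estimate \eqref{mean} follows as in Section~\ref{pf}. For the last assertion
take $m=n$.
\end{proof}

As observed in \cite{g2}, the system $f_i\equiv1$ shows that $p=1/2$ cannot
be included.

\medskip
{\bf Further Questions.}
We have not tried to optimize the exponent $q$, and it would be of interest to
find its best value. The extension to weighted polynomials
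$\sum a_i\xi_if_i$, also raised in \cite{g2}, is not considered here.

\end{document}
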